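\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bs}{\backslash}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pb}[1]{\langle{#1}\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
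\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\PGSp}{\operatorname{PGSp}}

\title{A density theorem for $\Sp(4)$ without Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Man's bound $q^{3-4\sigma+\varepsilon}$ for the number of generic cuspidal representations of prime Siegel level $q$ that fail to be tempered by at least $\sigma$ at a fixed place. We form Poincar\'e series for a different parahoric subgroup, for which the Kuznetsov formula has only its diagonal term in the whole range required. The lower bound for the first Fourier coefficient, previously quoted from a formula that does not cover this family, is proved in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

Generic cuspidal automorphic representations of $\Sp(4)$ are expected to be tempered at every place. A density theorem is a statistical substitute for this conjecture: within a family, it shows that exceptions become rarer as they move away from the tempered spectrum.

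Let $\pi$ be such a representation, unramified at a place $v$ of $\Q$. We write its Langlands parameter at $v$ as $(\mu_1,\mu_2,-\mu_2,-\mu_1)$ and put $\mu_\pi(v)=(\mu_1,\mu_2)$. For a finite family $\mc F$, let
\[
\sigma_\pi(v)=\max\{|\Re\mu_1|,|\Re\mu_2|\},\qquad N_v(\sigma,\mc F)=|\{\pi\in\mc F \mid \sigma_\pi(v)\geq\sigma\}|.
\]
Since the trivial representation has $\sigma_\pi(v)=3/2$, Sarnak's density hypothesis \cite{Sar} takes the form $N_v(\sigma,\mc F)\ll|\mc F|^{1-2\sigma/3+\varepsilon}$.

The Kuznetsov formula can do better than this kind of interpolation, as Iwaniec \cite{Iwa} showed for $\GL(2)$ and Blomer \cite{Blo} for $\GL(n)$. Man \cite{Man} brought the method to $\Sp(4)$. Assing \cite{Ass} followed his approach for paramodular groups of squarefree level, and Comtat--Lesesvre--Man \cite{CLM} developed the formula in the spectral aspect.

Let $\Gamma_0(q)\subseteq\Sp(4,\Z)$ be the Siegel congruence subgroup. Let $\mc F_I(q)$ be the family of generic cuspidal representations for $\Gamma_0(q)$ with Laplace eigenvalue in $I$. We give a new proof of the main theorem of \cite{Man}.

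\begin{thm}\label{thm:main}
Fix a bounded interval $I\subseteq[0,\infty)$, a place $v$ of $\Q$, and $\varepsilon>0$. For all primes $q\neq v$ and all $\sigma\geq0$ we have
\[
N_v(\sigma,\mc F_I(q))\ll_{I,v,\varepsilon}q^{3-4\sigma+\varepsilon}.
\]
\end{thm}

The proof applies verbatim to the Klingen congruence subgroup.

Here is the idea. The exponent $3-4\sigma$ requires an amplifier of length about $q^2$. For $\Gamma_0(q)$, off-diagonal terms appear at length $q$. They are treated in \cite{Man} by evaluating four ramified Kloosterman sums, and by bounding the unramified sums and the archimedean orbital integrals. We replace $\Gamma_0(q)$ by the group of symplectic matrices of the shape
\begin{equation}\label{eq:shape}
\begin{pmatrix}
\Z&\Z&q^{-1}\Z&q^{-2}\Z\\
q\Z&\Z&\Z&q^{-1}\Z\\
q^2\Z&q\Z&\Z&\Z\\
q^2\Z&q^2\Z&q\Z&\Z
\end{pmatrix},
\end{equation}
written with respect to an antidiagonal form. This group has the same covolume, but three corner entries are divisible by $q^2$. As a result there are no off-diagonal terms up to length $q^2$ (Lemma \ref{lem:Poincare}). The change of group costs nothing: a braid relation in the Iwahori--Hecke algebra shows that every $\pi\in\mc F_I(q)$ contains a form for the new group with a large first Fourier coefficient (Lemma \ref{lem:vector} and Corollary \ref{cor:form}). The theorem then follows from Bessel's inequality. We amplify by convolution at all places, so we need neither asymptotics of Whittaker functions nor relations between Fourier coefficients and Hecke eigenvalues.

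Both proofs need a lower bound for the first Fourier coefficient of an $L^2$-normalised form. In \cite{Man} it is quoted from Chen--Ichino \cite{CI} and Li \cite{Li}. However, the formula of \cite{CI} assumes squarefree paramodular conductor, whereas $\mc F_I(q)$ allows the local types IIIa and VIa, of conductor $q^2$ \cite[Table A.15]{RS}. The general formula conjectured by Lapid--Mao \cite{LM} is proved by Furusawa--Morimoto \cite[Theorem 6.3]{FM} only for tempered $\pi$. Assing \cite{Ass} points out this restriction, and also notes an apparent gap in \cite{Man}. We therefore prove the bound we need in the appendix. We use the theta lift to $\GL(4)$, as in \cite{CI,FM}, with data at $q$ for which every local integral is a volume. The recent preprint \cite{Whit} studies Whittaker coefficients on symplectic groups by descent; we do not use it.

Several other ideas are borrowed. Conjugating a congruence subgroup to make the moduli highly divisible is a device of Assing--Blomer \cite{AB}. The link between genericity and the sign character of the Hecke algebra goes back to Barbasch--Moy \cite{BM}. The estimate in Lemma \ref{lem:vector} is an angle bound of the kind used for property (T) in \cite{DJ}. The vectors in Proposition \ref{prp:first} are of the type introduced by Howe and Rodier \cite{Rod}.

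\section{Preliminaries}\label{sec:prelim}

Let $\GSp(4)$ be the similitude group of the form $[x,y]=x_1y_4+x_2y_3-x_3y_2-x_4y_1$, with multiplier $\nu$, and let $G=\PGSp(4)$. Let $U$ be the upper triangular unipotent subgroup, with coordinates $u_{12},u_{23},u_{13},u_{14}$. We write $\psi$ for the standard character of $\A/\Q$, and put $\psi(u)=\psi(u_{12}+u_{23})$. Let $K_p=G(\Z_p)$, and let $K_\infty$ be the image of $\Sp(4,\R)\cap\SO(4)$.

For a group $H$ we write $[H]=H(\Q)\bs H(\A)$. Haar measures give volume $1$ to the $\Z_p$-points and are fixed at infinity, with $\vol[H]=1$ for unipotent $H$. Implied constants may depend on $I$, $v$ and $\varepsilon$.

For a place $w$ and $g\in G(\Q_w)$, put
\[
\|g\|_w=|g|_w^2/|\nu(g)|_w,
\]
where $|g|_w$ is the Euclidean operator norm if $w=\infty$, and the largest absolute value of an entry otherwise. This function is submultiplicative and bi-$K_w$-invariant, and $\|g^{-1}\|_w=\|g\|_w$.

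As in \cite{Man}, the members of $\mc F_I(q)$ are globally generic cuspidal representations of $G(\A)$. They have a $K_w$-fixed line for each $w\neq q$, and a nonzero vector fixed by the Siegel parahoric subgroup at $q$. The second component of the maximal compact subgroup of $G(\R)$ acts on the $K_\infty$-fixed line by a sign. After splitting the family in two, we regard this sign as fixed.

By \cite[Section 12]{GT}, the theta correspondence gives an injective transfer $\pi\mapsto\Pi$ to $\PGL(4)$, compatible with Langlands parameters at all places. Either $\Pi$ is cuspidal, or $\Pi=\tau_1\boxplus\tau_2$ with $\tau_i$ cuspidal on $\PGL(2)$. In both cases \cite{LRS} gives
\begin{equation}\label{eq:LRS}
\sigma_\pi(w)\leq\tfrac12-\tfrac1{17}\qquad(w\neq q).
\end{equation}
Hence $\mu_\pi(\infty)$ lies in a compact set $\Omega\subseteq\{\mu\in\C^2\mid|\Re\mu_i|\leq\frac12-\frac1{17}\}$ depending only on $I$. We may also assume that $\sigma\leq1/2$ and, since each family is finite, that $q$ is large.

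If $\Pi=\tau_1\boxplus\tau_2$, then the $\tau_i$ come from Maa\ss{} forms of level $1$ or $q$ and bounded eigenvalue. There are $O(q^2)$ such pairs, and they satisfy $\sigma_\pi(v)\leq1/4$ by \cite{GJ}. As $q^2\leq q^{3-4\sigma}$ for $\sigma\leq1/4$, we may discard them. From now on, $\mc F$ denotes the set of $\pi\in\mc F_I(q)$ with $\Pi$ cuspidal.

\section{Auxiliary results}

Let $t=\diag(1,q,q^2,q^3)$ and $\mc K=t\GSp(4,\Z_q)t^{-1}$. This group consists of the $g$ with $g_{ij}\in q^{i-j}\Z_q$ and $\nu(g)\in\Z_q^\times$. The reduction map $\mc K\to\GSp(4,\mathbb F_q)$ has kernel
\[
\mc J=\{g\in\GSp(4,\Q_q)\mid g_{ij}-\delta_{ij}\in q^{1+i-j}\Z_q\}.
\]
Let $\mc I\subseteq\mc K$ be the preimage of the \emph{lower} triangular Borel subgroup. It is an Iwahori subgroup, and $\psi$ is trivial on $U\cap\mc I$.

Three parahoric subgroups contain $\mc I$ with index $q+1$. Two of them, $\mc K_1$ and $\mc K_2$, lie in $\mc K$. They are obtained by adjoining the root elements with $u_{12}\in q^{-1}\Z_q$ and $u_{23}\in q^{-1}\Z_q$ respectively. The group $\mc K_1$ is conjugate to the Siegel parahoric, and $\mc K_2$ to the Klingen parahoric. The third, $\mc K_0$, is obtained by relaxing $g_{41}\in q^3\Z_q$ to $g_{41}\in q^2\Z_q$. It has the shape \eqref{eq:shape}, and
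\begin{equation}\label{eq:volumes}
\vol(\mc K_0)\asymp q^{-3},\qquad\vol(U\cap\mc K_0)=q^3.
\end{equation}
On a unitary representation $\tau$ we have the orthogonal projections $e_{\mc I}$ and $e_i$ onto the vectors fixed by $\mc I$ and $\mc K_i$, and the orthogonal projection
\[
e_\psi=\frac1{\vol(U\cap\mc K)}\int_{U\cap\mc K}\ol{\psi(u)}\,\tau(u)\,du.
\]

\begin{lem}\label{lem:vector}
Let $q$ be large, and let $\tau$ be an irreducible, unitary, generic representation of $G(\Q_q)$ with a nonzero vector fixed by some $\mc K_i$. Then there is a $\mc K_0$-fixed unit vector $\eta$ with $\|e_\psi\eta\|^2\geq\frac12q^{-4}$.
\end{lem}

\begin{proof}
We recall some facts from \cite{IM,Bor}. The space $V=\tau^{\mc I}$ is a finite-dimensional irreducible module for the Iwahori--Hecke algebra. This algebra is generated by the operators $T_i=(q+1)e_i-1$ and by the normaliser of $\mc I$, which permutes the $e_i$. The braid relations $T_0T_2=T_2T_0$ and $(T_0T_1)^2=(T_1T_0)^2$ expand to
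\begin{equation}\label{eq:braid}
e_0e_2=e_2e_0,\qquad(e_1e_0)^2-\kappa e_1e_0=(e_0e_1)^2-\kappa e_0e_1,\qquad\kappa=\frac{2q}{(q+1)^2}.
\end{equation}
Moreover, $\tau$ is a quotient of an unramified principal series, which we induce from the lower Borel subgroup $\bar B$.

The Whittaker functional of $\tau$ pulls back to a nonzero multiple of the Jacquet integral, by uniqueness \cite{CS}. This integral is nonzero on the $\mc I$-fixed function supported on $\bar B\mc I=\bar B(U\cap\mc I)$. So the functional is nonzero on $V$. It vanishes on $e_1V+e_2V$, because $\psi$ is nontrivial on $U\cap\mc K_1$ and on $U\cap\mc K_2$. Hence there is a nonzero $\eta_0\in V$ with $e_1\eta_0=e_2\eta_0=0$.

The common kernel of $e_0,e_1,e_2$ is a proper submodule of $V$, so it is zero. Thus $\eta=e_0\eta_0$ is nonzero, and we scale it to have norm $1$. Applying \eqref{eq:braid} to $\eta_0$, we get $e_2\eta=0$ and $e_1e_0y=\kappa y$, where $y=e_1\eta$. Therefore $\|e_0y\|^2=\kappa\|y\|^2$, and
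\[
\|y\|^2=\pb{\eta,y}=\pb{\eta,e_0y}\leq\kappa^{1/2}\|y\|.
\]
It follows that $\|T_1\eta\|,\|T_2\eta\|\ll q^{1/2}$. Since $\|T_i\|\leq q$, we obtain
\begin{equation}\label{eq:Tw}
\|T_s\eta\|\ll q^{\ell(s)-1/2}\qquad(1\neq s\in W).
\end{equation}
Here $W=\mc I\bs\mc K/\mc I$ is the Weyl group, $\ell$ is the length, and $T_s$ is the product of the operators $T_1,T_2$ along a reduced word for $s$.

In the Hecke algebra, write $e_{\mc I}e_\psi e_{\mc I}=\sum_{s\in W}a_sT_s$. Then $a_1=[U\cap\mc K:U\cap\mc I]^{-1}=q^{-4}$. Since $e_\psi e_1=e_\psi e_2=0$, this element is annihilated on the right by $T_1+1$ and $T_2+1$, which forces $a_s=(-q)^{-\ell(s)}a_1$. By \eqref{eq:Tw},
\[
\|e_\psi\eta\|^2=q^{-4}\sum_{s\in W}(-q)^{-\ell(s)}\pb{T_s\eta,\eta}=q^{-4}\big(1+O(q^{-1/2})\big).\qedhere
\]
\end{proof}

Next we construct the amplifier. Put $b=p$ if $v=p$, and $b=e$ if $v=\infty$. We consider compactly supported bi-$K_v$-invariant functions $k$ on $G(\Q_v)$, supported on the identity component if $v=\infty$. The right convolution operator $R(k)$ acts on a spherical vector with parameter $\mu$ by the spherical transform $\hat k(\mu)$.

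\begin{lem}\label{lem:amplifier}
There are such functions $k_r$, for $r\geq0$, with the following properties.
\begin{enumerate}
\item[(a)] On the support of $k_r$ we have $\|g\|_v\ll b^r$.
\item[(b)] The norm of $R(k_r)$ on $L^2(U(\Q_v)\bs G(\Q_v),\psi)$ is $O((r+1)^3)$.
\item[(c)] For $r\geq3$ and $\pi\in\mc F$ we have $\sum_{j=0}^3|\hat k_{r-j}(\mu_\pi(v))|^2\gg b^{2r\sigma_\pi(v)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k_0$ be the characteristic function of $K_p$ if $v=p$, and a fixed smooth bump function with $|\hat k_0|\geq1/2$ on $\Omega$ if $v=\infty$. Put $z=(b^{\mu_1},b^{\mu_2},b^{-\mu_2},b^{-\mu_1})$, and define $k_r$ by
\[
\hat k_r=h_r\hat k_0,\qquad\sum_{r\geq0}h_r(\mu)x^r=\prod_{i=1}^4(1-z_ix)^{-1}.
\]
To see that $k_r$ exists, give a diagonal element $a$ the coordinates $H_1,H_2$ with $|a_{ii}^2/\nu(a)|_v=b^{2H_i}$, so that $\|a\|_v=b^{2\max|H_i|}$. The function $h_r$ is a Weyl-invariant sum of characters $b^{(\mu_1+\mu_2)H_1+(\mu_1-\mu_2)H_2}$ with $|H_i|\leq r/2$. Now a smooth Weyl-invariant function of $H$, supported in a Weyl-invariant compact convex set $C$, is the Abel transform of a function supported on the double cosets $K_vaK_v$ with $H\in C$. This is the triangularity of the Satake isomorphism for $v=p$, and the Paley--Wiener theorem \cite{Ank} for $v=\infty$. Taking $C$ to be a square gives existence and (a).

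The representation in (b) is induced from an amenable subgroup, so it is weakly contained in the regular representation. By the spherical Plancherel theorem, the norm is at most $\sup_{\mu\in(i\R)^2}|\hat k_r(\mu)|\ll\binom{r+3}3$.

For (c) we use a recurrence, as in \cite{Blo,Man}. Multiply the generating series by three of the factors $1-z_ix$ and compare coefficients. The $z_i$ are bounded by \eqref{eq:LRS}, so $|z_i|^r\ll\sum_{j=0}^3|h_{r-j}(\mu)|$ for each $i$.
\end{proof}

\section{Automorphic forms and Whittaker functions}

Let $W_\mu$ be the standard spherical Whittaker function on $G(\R)$, extended to the second component according to the sign fixed in Section \ref{sec:prelim}. We use only that, for $\mu\in\Omega$, it is continuous in $(\mu,g)$, uniformly bounded, and not identically zero for any $\mu$ (see \cite{Jac,Ish}).

Let $\pi\in\mc F$ and $\mu=\mu_\pi(\infty)$. For $\xi\in\pi_q$, let $\varpi_\xi\in\pi$ be the tensor product of $\xi$ with fixed spherical unit vectors at the other places, so that $\|\varpi_\xi\|=\|\xi\|$. By uniqueness of Whittaker models,
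\begin{equation}\label{eq:Whittaker}
W_{\varpi_\xi}(g):=\int_{[U]}\varpi_\xi(ug)\ol{\psi(u)}\,du=A(\pi_q(g_q)\xi)\,W_\mu(g_\infty)\prod_{p\neq q}W_p(g_p).
\end{equation}
Here $W_p$ is spherical with $W_p(1)=1$, and $A$ is a Whittaker functional on $\pi_q$. Thus $A(\xi)$ is the first Fourier coefficient of $\varpi_\xi$. The following estimate takes the place of the one quoted in \cite{Man}, and is proved in the appendix. The factor $q^7$ is the volume of $U\cap\mc K$.

\begin{prp}\label{prp:first}
Let $\pi\in\mc F$, and let $\xi\in\pi_q$ be fixed by $\mc J$ and by $e_\psi$. Then $|A(\xi)|^2\gg q^{7-\varepsilon}\|\xi\|^2$.
\end{prp}

\begin{cor}\label{cor:form}
For every $\pi\in\mc F$ there is a $\mc K_0$-fixed unit vector $\eta\in\pi_q$ with $|A(\eta)|^2\gg q^{3-\varepsilon}$.
\end{cor}

\begin{proof}
Take $\eta$ from Lemma \ref{lem:vector}. The vector $\xi=e_\psi\eta$ is fixed by $\mc J$, since $\mc J$ is normal in $\mc K$. It satisfies $A(\xi)=A(\eta)$ and $\|\xi\|^2\gg q^{-4}$.
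\end{proof}

\section{Poincar\'e series and the Kuznetsov formula}

Let $F$ be a continuous function on $G(\A)$, compactly supported modulo $U(\A)$, with $F(ug)=\psi(u)F(g)$. Norms and inner products of such functions are taken over $U(\A)\bs G(\A)$. The Poincar\'e series
\[
P_F(g)=\sum_{\gamma\in U(\Q)\bs G(\Q)}F(\gamma g)
\]
has compact support in $[G]$, and unfolding gives $\pb{\varpi,P_F}=\pb{W_\varpi,F}$. For $g\in G(\A)$ we write $\|g\|=\prod_{w\neq q}\|g_w\|_w$. The next lemma is all we need of the Kuznetsov formula.

\begin{lem}\label{lem:Poincare}
If $F$ is supported in $U(\A)\cdot\{g\mid g_q\in\mc K_0,\ \|g\|<q^2\}$, then $\|P_F\|=\|F\|$.
\end{lem}

\begin{proof}
By unfolding and the Bruhat decomposition,
\[
\|P_F\|^2=\sum_n\int_{U_n(\Q)\bs G(\A)}F(ng)\ol{F(g)}\,dg,\qquad U_n=U\cap n^{-1}Un,
\]
where $n$ runs over the monomial elements of $G(\Q)$. The term $n=1$ is $\|F\|^2$. Suppose the term of $n$ is nonzero. Integrating first over $[U_n]$, we see that
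\begin{equation}\label{eq:relevant}
\psi(nun^{-1})=\psi(u)\qquad\text{for all }u\in U_n(\A).
\end{equation}
The support condition gives $n\in U(\A)hU(\A)$ with $h_q\in\mc K_0$ and $\|h\|<q^4$. By \eqref{eq:shape},
\[
\prod_w|h_{ij}^2/\nu(h)|_w\leq q^{-4}\|h\|<1\qquad\text{for }(i,j)=(4,1),(3,1),(4,2).
\]
The $(4,1)$ entry is unchanged under multiplication by $U$ on either side. So $h_{41}^2/\nu(h)$ equals the rational number $n_{41}^2/\nu(n)$, which vanishes by the product formula. Once this entry is zero, the $(3,1)$ and $(4,2)$ entries are unchanged as well, and they vanish for the same reason.

The permutation underlying $n$ is therefore $(23)$, $(12)(34)$ or the identity. In the first case $n$ conjugates the root group of $u_{13}$ to that of $u_{12}$. In the second it conjugates the root group of $u_{14}$ to that of $u_{23}$. Both contradict \eqref{eq:relevant}. So $n$ is diagonal, and \eqref{eq:relevant} gives $n_{11}=n_{22}=n_{33}$, that is, $n=1$ in $G$.
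\end{proof}

\section{Proof of the theorem}

For $\mu_0\in\Omega$, the product $F_\infty$ of $W_{\mu_0}$ with a suitable cutoff function on $U(\R)\bs G(\R)$ satisfies $|\pb{W_\mu,F_\infty}|\geq1$ for all $\mu$ near $\mu_0$. Since $\Omega$ is compact, we may split $\mc F$ into $O(1)$ parts, and assume that one function $F_\infty$, independent of $q$, serves for all $\pi\in\mc F$.

For $p\neq q$, let $F_p$ be supported on $U(\Q_p)K_p$, with $F_p(uk)=\psi(u)$. Define $F_q$ in the same way using $\mc K_0$, and put $F=\prod_wF_w$. By \eqref{eq:volumes}, the support of $F_q$ has volume $\asymp q^{-6}$ modulo $U(\Q_q)$. Let $\varpi_\pi=\varpi_\eta$ be the form given by Corollary \ref{cor:form}. Then
\begin{equation}\label{eq:base}
\|F\|^2\ll q^{-6},\qquad|\pb{W_{\varpi_\pi},F}|^2\gg q^{-12}|A(\eta)|^2\gg q^{-9-\varepsilon}.
\end{equation}

Choose $r$ maximal with $b^r\leq cq^2$, and put $F^{(j)}=R(k_{r-j})^*F$ for $0\leq j\leq3$. If the constant $c>0$ is small enough, then Lemma \ref{lem:Poincare} applies to $F^{(j)}$, by Lemma \ref{lem:amplifier}(a). Moreover,
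\[
\pb{\varpi_\pi,P_{F^{(j)}}}=\hat k_{r-j}(\mu_\pi(v))\pb{W_{\varpi_\pi},F}.
\]
The forms $\varpi_\pi$ are orthonormal. So \eqref{eq:base}, Bessel's inequality and Lemma \ref{lem:amplifier}(b),(c) give
\[
q^{-9-\varepsilon}\sum_{\pi\in\mc F}q^{4\sigma_\pi(v)}\ll\sum_{j=0}^3\|P_{F^{(j)}}\|^2=\sum_{j=0}^3\|F^{(j)}\|^2\ll q^{-6}(\log q)^6.
\]
Hence $\sum_{\pi\in\mc F}q^{4\sigma_\pi(v)}\ll q^{3+\varepsilon}$, and Theorem \ref{thm:main} follows.\qed

\section{Appendix: The first Fourier coefficient}

We prove Proposition \ref{prp:first} by computing the norm of a theta lift of $\varpi=\varpi_\xi$ in two ways. Let $S=\{\infty,q\}$ and $\mc J^1=\mc J\cap\Sp(4,\Q_q)$. As $q$ is odd, $\mc J$ and $\mc J^1$ agree modulo scalars.

We may assume that $\xi\neq0$ lies in one irreducible summand of the restriction of $\pi_q$ to $\Sp(4,\Q_q)$. Indeed, the orthogonal components of $\xi$ again satisfy the hypothesis, and by uniqueness of Whittaker functionals $A$ is nonzero on at most one summand. Then $\varpi$ generates an irreducible representation of $\Sp(4,\A)$.

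\subsection{The theta lift}

For a $4\times3$ matrix $X$ with columns $X_1,X_2,X_3$, put
\[
Q(X)=([X_1,X_2],[X_1,X_3],[X_2,X_3]).
\]
For $a\in\GL(3)$, let $a^*=\wedge^2a$ be the matrix of $2\times2$ minors in lexicographic order. Let $G^a=\{g\in\GSp(4)\mid\nu(g)=\det a\}$, with the measure transported from $\Sp(4)$. Then
\begin{equation}\label{eq:Gram}
Q(g^{-1}Xa^*)=Q(X)a\qquad(g\in G^a).
\end{equation}
Let $X_0$ consist of the first three columns of the identity matrix. Its stabiliser in $\Sp(4)$ is the centre $Z$ of $U$. Let $N_r\subseteq\GL(r)$ be the upper triangular unipotent group, with the character $\psi(n)=\psi(\sum n_{i,i+1})$. The relation $uX_0=X_0n^*$ defines an isomorphism $U/Z\cong N_3$, under which $\psi(u)=\psi(n)$.

Let $\varphi=\prod\varphi_w$, where $\varphi_\infty(X)=\exp(-\pi\operatorname{tr}X^\top X)$, the function $\varphi_p$ for $p\neq q$ is the characteristic function of the integral matrices, and $\varphi_q$ is that of
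\[
\mc B=\{X\mid X_{ij}-\delta_{ij}\in q^{1+i-j}\Z_q\}.
\]
Let $f$ be the theta lift of $\varpi$ to $\operatorname{PGSO}(3,3)\cong\PGL(4)$ with respect to $\varphi$. We use the model of the Weil representation attached to a maximal isotropic subspace of the quadratic space, in which
\begin{equation}\label{eq:theta}
f\begin{pmatrix}a&y\\&1\end{pmatrix}=|\det a|\int_{\Sp(4,\Q)\bs G^a(\A)}\varpi(g)\sum_{X\in\Q^{4\times3}}\psi(Q(X)y)\,\varphi(g^{-1}Xa^*)\,dg.
\end{equation}
Since $\Pi$ is cuspidal, the lifts of $\pi$ to $\OO(r,r)$ vanish for $r\leq2$, and $f\in\Pi$ \cite[Section 12]{GT}. By the choice of $\varphi$, the form $f$ is fixed by $\SO(4)$ and by $\GL(4,\Z_p)$ for $p\neq q$.

We compute the Whittaker function $W_f$ at $\diag(a,1)$, as in \cite{Sou}. The integral over $y$ selects the $X$ with $Q(X)=(0,0,1)$. If $X_1=0$, then $Xn^*$ does not depend on $n_{23}$, so the integral over $n\in[N_3]$ removes these terms. The remaining $X$ form the $\Sp(4,\Q)$-orbit of $X_0$, by Witt's theorem. Unfolding and using $U/Z\cong N_3$, we obtain
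\begin{equation}\label{eq:pullback}
W_f(a)=|\det a|\int_{Z(\A)\bs G^a(\A)}W_\varpi(g)\,\varphi(g^{-1}X_0a^*)\,dg=\prod_w\mc W_w(a_w),
\end{equation}
where $\mc W_w$ is the local integral formed with the factor of \eqref{eq:Whittaker} at $w$.

For $p\neq q$ we have $\mc W_p(1)=1$. To see this, write $g=u\diag(t_1,t_2,t_2^{-1},t_1^{-1})k$. Integrality of $g^{-1}X_0$ requires $|t_1|\geq1=|t_2|$, while $W_p(g)\neq0$ requires $|t_1|\leq|t_2|$. So both are units, and then $u\in ZU(\Z_p)$.

\subsection{Global identities}

We use three known results. None of them assumes temperedness. For $w\in S$, put
\begin{align*}
\mc R_w&=\int_{N_3(\Q_w)\bs\GL(3,\Q_w)}|\mc W_w(a)|^2\,da,\\
\mc Z_w&=\int_{\Sp(4,\Q_w)}\pb{\varphi_w(g^{-1}\,\cdot\,),\varphi_w}\pb{\pi_w(g)\varpi_w,\varpi_w}\,dg.
\end{align*}
We shall see that these integrals converge absolutely.

The first result is the Rankin--Selberg formula for the norm of a cusp form on $\GL(4)$ (see \cite{JS} and \cite[Section 4]{LM}):
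\begin{equation}\label{eq:RS}
\|f\|^2\asymp\operatorname*{Res}_{s=1}L^S(s,\Pi\times\Pi)\,\mc R_\infty\mc R_q\asymp|L^S(1,\pi,\std)L^S(1,\pi,\Ad)|\,\mc R_\infty\mc R_q.
\end{equation}
Here $L^S(s,\Pi\times\Pi)=\zeta^S(s)L^S(s,\pi,\std)L^S(s,\pi,\Ad)$, and the last two factors, of degrees $5$ and $10$, are finite and nonzero at $s=1$.

The second is the Rallis inner product formula \cite[Section 11]{GQT}, which applies because the lower lifts vanish. With an absolute constant $c>0$, it reads
\begin{equation}\label{eq:Rallis}
\int_{[\OO(3,3)]}|f(h)|^2\,dh=c\,\frac{L^S(1,\pi,\std)}{\zeta^S(2)\zeta^S(3)\zeta^S(4)}\,\mc Z_\infty\mc Z_q.
\end{equation}
This formula concerns isometry groups, so we compare inner products. By Fourier inversion on $\mc C=\Q^\times\A^{\times2}\bs\A^\times$, the inner product of $\varpi_1,\varpi_2\in\pi$ over $[\Sp(4)]$ is a constant times $\sum_\chi\pb{(\chi\circ\nu)\varpi_1,\varpi_2}$. A nontrivial $\chi$ is ramified at some prime, where $\pi\otimes\chi$ has no Iwahori-fixed vector. So only $\chi=1$ contributes, and $\mc Z_w$ may be formed with the inner product of $\pi$, as we have done.

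On the orthogonal side, the lift is invariant under a reflection at every place $w\neq q$. So the left side of \eqref{eq:Rallis} is a constant times the integral over $[\SO(3,3)]$. Now $\|f\|^2$ is an average over $\mc C$ of translates of this integral, and these are constant on the image of $\prod_{p\neq q}\Z_p^\times$, which has index $2$. Hence the left side of \eqref{eq:Rallis} is $O(\|f\|^2)$.

The third result, used also in \cite{Man}, is Li's bound \cite[Theorem 2]{Li}:
\[
L^S(1,\pi,\Ad)\ll q^\varepsilon.
\]
It applies because $L(s,\pi,\Ad)=L(s,\Pi,\operatorname{Sym}^2)$ has conductor $q^{O(1)}$, its completion is entire of finite order and has a functional equation \cite{Sha,GS,Grb}, and its Euler product converges absolutely for $\Re s>1$, by Rankin--Selberg theory for $\Pi$ and $\wedge^2\Pi$ \cite{Kim}.

Together, the three results give
\begin{equation}\label{eq:comparison}
|\mc Z_\infty\mc Z_q|\ll q^\varepsilon\,\mc R_\infty\mc R_q.
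\end{equation}

\subsection{The archimedean place}

For $g=\diag(e^{r_1},e^{r_2},e^{-r_2},e^{-r_1})$, the first factor in the integrand of $\mc Z_\infty$ is a constant times $(\cosh r_1\cosh r_2)^{-3}$. So $\mc Z_\infty$ is the spherical transform of a Berezin kernel. It converges absolutely for $|\Re(\mu_1\pm\mu_2)|<1$, and equals a nonzero constant times
\[
\prod_{\pm,\pm}\Gamma\Big(\frac{1\pm\mu_1\pm\mu_2}2\Big)
\]
by \cite{UU}. Hence $|\mc Z_\infty|\gg1$ on $\Omega$.

Next, the function $\varphi_\infty(g^{-1}X_0)$ is integrable on $Z(\R)\bs\Sp(4,\R)$. In Iwasawa coordinates, its integral is a constant times
\[
\int_0^\infty\!\!\int_0^\infty t_1^{-2}t_2^{-1}\exp\big(-\pi(t_1^{-2}+t_2^{-2}+t_2^2)\big)\,\frac{dt_1}{t_1}\frac{dt_2}{t_2}<\infty.
\]
The same holds for any Gaussian. As $W_\mu\ll1$, we get $\mc W_\infty(a)\ll_a1$ for each positive diagonal $a$.

On the other hand, $f\neq0$ by \eqref{eq:Rallis} and \eqref{eq:Zq} below. So $\mc W_\infty=c_\pi W'_\mu$, where $W'_\mu$ is the standard spherical Whittaker function of $\Pi_\infty$. This function is also continuous in $\mu$ and never identically zero. By compactness there is a fixed finite set of $a$ with $\max_a|W'_\mu(a)|\gg1$ on $\Omega$, and therefore $c_\pi\ll1$. Stade's formula \cite{Sta} and \eqref{eq:LRS} now give
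\[
\mc R_\infty\asymp|c_\pi|^2L_\infty(1,\Pi\times\Pi)\ll1.
\]

\subsection{The place $q$}

We first show that, for $g\in\Sp(4,\Q_q)$,
\begin{equation}\label{eq:Witt}
g\mc B\cap\mc B\neq\emptyset\ \Longrightarrow\ g\in\mc J^1Z\mc J^1,\qquad g^{-1}X_0\in\mc B\iff g\in Z\mc J^1.
\end{equation}
The substitutions $X\mapsto t^{-1}X\diag(1,q,q^2)$ and $g\mapsto t^{-1}gt$ turn $\mc B$ into the set of $X\equiv X_0\pmod q$, and $\mc J^1$ into the principal congruence subgroup. For such $X$, symplectic Gram--Schmidt gives a matrix $d\equiv1\pmod q$, depending only on $Q(X)$, with $Q(Xd)=(0,0,1)$. It then completes $Xd$ to a symplectic matrix $k\equiv1\pmod q$, so that $X=kX_0d^{-1}$. Since $Q(gX)=Q(X)$, and $d=1$ when $Q(X)=Q(X_0)$, this proves \eqref{eq:Witt}.

\smallskip
\emph{The integral $\mc Z_q$.} Let $E_{ij}$ denote the matrix units, and let $z=1+xE_{14}$ with $x\notin q^{-3}\Z_q$. Then $k=1+(qx)^{-1}(E_{31}+E_{42})$ lies in $\mc J$, and
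\[
zkz^{-1}=k+q^{-1}(E_{12}-E_{34})\in\big(1+q^{-1}(E_{12}-E_{34})\big)\mc J.
\]
This element fixes $\pi_q(z)\xi$ and multiplies $\xi$ by $\psi_q(1/q)\neq1$. So $\pb{\pi_q(z)\xi,\xi}=0$. By \eqref{eq:Witt}, the integrand of $\mc Z_q$ is supported on the group $(Z\cap\mc K)\mc J^1$. This group has volume $\asymp q^{-9}$ and preserves both $\xi$ and $\mc B$. Since $\vol(\mc B)=q^{-18}$, we get
\begin{equation}\label{eq:Zq}
\mc Z_q\asymp q^{-27}\|\xi\|^2.
\end{equation}

\emph{The integral $\mc R_q$.} Let $\mc J_3\subseteq\GL(3,\Q_q)$ be defined by $a_{ij}-\delta_{ij}\in q^{1+i-j}\Z_q$. For $j\in\mc J_3$ we have $\mc Bj^*=\mc B$, and some element of $\mc J$ has multiplier $\det j$. For $n\in N_3$ with $n_{ij}\in q^{i-j}\Z_q$, there is a corresponding $u\in U\cap\mc K$, and $u^{-1}\mc Bn^*=\mc B$. Translating $g$ on the right in \eqref{eq:pullback}, we find
\[
\mc W_q(aj)=\mc W_q(a),\qquad\mc W_q(an)=\psi(n)\mc W_q(a).
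\]

We claim that $\mc W_q$ is supported on $N_3\mc J_3$. Suppose that $\mc W_q(a)\neq0$, with $a\in\GL(r)$ embedded in the upper left corner. Then
\begin{equation}\label{eq:row}
a_{ri}-\delta_{ri}\in q^{1+r-i}\Z_q\qquad(1\leq i\leq r).
\end{equation}
For $r=3$, this holds because \eqref{eq:Gram} puts the last row of $a$ in $Q(\mc B)\subseteq q^3\Z_q\times q^2\Z_q\times(1+q\Z_q)$. For $r\leq2$, it follows from $\psi(ana^{-1})=\psi(n)$, for $n$ as above with off-diagonal entries only in column $r+1$. By \eqref{eq:row} we have $a\in N_3\GL(r-1)\mc J_3$, and descending induction on $r$ proves the claim.

Finally, $\vol(N_3\bs N_3\mc J_3)\asymp q^{-9}/q$ and $\vol(Z\bs Z\mc J^1)\asymp q^{-10}/q^2$. By \eqref{eq:Witt} we have $\mc W_q(1)=\vol(Z\bs Z\mc J^1)A(\xi)$. Hence
\[
\mc R_q\asymp q^{-34}|A(\xi)|^2.
\]
Inserting the four local estimates into \eqref{eq:comparison} gives $q^{-27}\|\xi\|^2\ll q^{-34+\varepsilon}|A(\xi)|^2$, which is Proposition \ref{prp:first}.\qed

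\begin{thebibliography}{99}

\bibitem{Ank} J.-Ph. Anker, \emph{The spherical Fourier transform of rapidly decreasing functions. A simple proof of a characterization due to Harish-Chandra, Helgason, Trombi, and Varadarajan}, J. Funct. Anal. \textbf{96} (1991).

\bibitem{Ass} E. Assing, \emph{A note on Sarnak's density hypothesis for $\Sp_4$}, arXiv:2305.04791.

\bibitem{AB} E. Assing and V. Blomer, \emph{The density conjecture for principal congruence subgroups}, Duke Math. J. \textbf{173} (2024); arXiv:2204.08868.

\bibitem{BM} D. Barbasch and A. Moy, \emph{Whittaker models with an Iwahori fixed vector}, Contemp. Math. \textbf{177} (1994).

\bibitem{Blo} V. Blomer, \emph{Density theorems for $\GL(n)$}, Invent. Math. \textbf{232} (2023).

\bibitem{Bor} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. \textbf{35} (1976).

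\bibitem{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980).

\bibitem{CI} S.-Y. Chen and A. Ichino, \emph{On Petersson norms of generic cusp forms and special values of adjoint $L$-functions for $\GSp_4$}, Amer. J. Math. \textbf{145} (2023); arXiv:1902.06429.

\bibitem{CLM} F. Comtat, D. Lesesvre and S. H. Man, \emph{An effective version of the Kuznetsov trace formula for $\GSp(4)$}, arXiv:2502.17234.

\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002).

\bibitem{FM} M. Furusawa and K. Morimoto, \emph{On the Gross--Prasad conjecture with its refinement for $(\SO(5),\SO(2))$ and the generalized B\"ocherer conjecture}, Compos. Math. \textbf{160} (2024).

\bibitem{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014).

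\bibitem{GT} W. T. Gan and S. Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. \textbf{173} (2011).

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).

\bibitem{GS} S. Gelbart and F. Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{Grb} N. Grbac, \emph{On the residual spectrum of split classical groups supported in the Siegel maximal parabolic subgroup}, Monatsh. Math. \textbf{163} (2011).

\bibitem{Ish} T. Ishii, \emph{On principal series Whittaker functions on $\Sp(2,\R)$}, J. Funct. Anal. \textbf{225} (2005).

\bibitem{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965).

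\bibitem{Iwa} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. \textbf{56} (1990).

\bibitem{Jac} H. Jacquet, \emph{Fonctions de Whittaker associ\'ees aux groupes de Chevalley}, Bull. Soc. Math. France \textbf{95} (1967).

\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981).

\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory \textbf{146} (2015).

\bibitem{Li} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010); arXiv:0904.0850.

\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. \textbf{66}, Part 2 (1999).

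\bibitem{Man} S. H. Man, \emph{A density theorem for $\Sp(4)$}, arXiv:2101.09602.

\bibitem{RS} B. Roberts and R. Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. \textbf{1918}, Springer, 2007.

\bibitem{Rod} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Lecture Notes in Math. \textbf{466}, Springer, 1975.

\bibitem{Sar} P. Sarnak, \emph{Diophantine problems and linear groups}, Proceedings of the ICM (Kyoto, 1990).

\bibitem{Sha} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990).

\bibitem{Sou} D. Soudry, \emph{A uniqueness theorem for representations of $\operatorname{GSO}(6)$ and the strong multiplicity one theorem for generic representations of $\GSp(4)$}, Israel J. Math. \textbf{58} (1987).

\bibitem{Sta} E. Stade, \emph{Archimedean $L$-factors on $\GL(n)\times\GL(n)$ and generalized Barnes integrals}, Israel J. Math. \textbf{127} (2002).

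\bibitem{UU} A. Unterberger and H. Upmeier, \emph{The Berezin transform and invariant differential operators}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem{Whit} \emph{Whittaker coefficients of cuspidal representations of symplectic and even orthogonal groups}, preprint, arXiv:2612.17567.

\end{thebibliography}

\end{document}
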